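\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\P}{\mathrm{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
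\newtheorem{rem}[thm]{Remark}

\title[Non-algebraic Tate classes at the characteristic]{Non-algebraic Tate classes at the characteristic via Severi--Brauer schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the integral crystalline Tate conjecture fails in codimension two, in every characteristic $p$, for varieties with torsion-free cohomology. The main ingredient is a square root, modulo a large power of $p$, of a Tate class on the square of a Fermat surface. We obtain two kinds of counterexamples: 1) varieties over $\Fb_p$ whose motives become sums of Tate motives after inverting $p$, and for which the cokernel of the cycle class map contains any prescribed finite abelian $p$-group, 2) simply connected varieties of dimension $2p+3$, on which the failure is detected by a syntomic Steenrod operation. This answers the question of Annala and Elmanto on non-torsion counterexamples.
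\end{abstract}

\maketitle

\tableofcontents

\section{Is torsion to blame?}

The oldest way to break an integral conjecture on algebraic cycles is to use a torsion class. Atiyah and Hirzebruch did this for the Hodge conjecture \cite{AH}, and their argument carries over to the $\ell$-adic Tate conjecture \cite{CTS}. Annala and Elmanto \cite{AE} formulated an integral Tate conjecture for crystalline cohomology and disproved it in the same spirit, using their Steenrod operations at the characteristic. They asked for counterexamples of infinite order, like those known for $\ell\neq p$ \cite{PY,Kam,Ant}.

One might still hope for a positive statement when the variety is simple enough. Suppose that its cohomology has no torsion and nothing in odd degrees, and that its motive looks like that of a Grassmannian once $p$ is inverted. We show that even then the conjecture can fail by an arbitrarily large amount.

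\subsection{Tate classes and the main theorems}

Let $k=\overline{\Fb}_p$ and $W=W(k)$. For a smooth projective $k$-variety $X$, we follow \cite[\S 4.3]{AE} and set
\[
\Tate^n(X)=\mathrm{Im}\big(H^{2n}_{\syn}(X;\Zb_p(n))\to H^{2n}_{\crys}(X/W)\big).
\]
A Tate class is \emph{algebraic} if it comes from $\CH^n(X)\otimes\Zb_p$. The \emph{defect} $\Def^n(X)$ is the quotient of $\Tate^n(X)$ by the algebraic classes. Condition $(C^n)$ of \emph{loc.\ cit.}, the geometric form of the conjecture, asks that a Tate class be algebraic whenever it lifts to a syntomic class fixed by an open subgroup of the Galois group.

\begin{thm}\label{thm:main}
Let $p$ be a prime and $\Gamma$ a finite abelian $p$-group. There is a smooth, projective, geometrically connected $\Fb_p$-variety whose base change $X$ to $k$ has the following properties.
\begin{enumerate}
\item $X$ is unirational and simply connected, and its Chow motive with $\Zb[1/p]$-coefficients is a direct sum of Tate motives. In particular, the integral $\ell$-adic cycle class maps are bijective for all $\ell\ne p$.
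\item $H^*_{\crys}(X/W)$ is torsion-free and vanishes in odd degrees. The Hodge--de Rham spectral sequence degenerates.
\item $\Def^2(X)$ is finite and contains a subgroup isomorphic to $\Gamma$.
\end{enumerate}
If $\Gamma\neq0$, then $(C^2)$ fails for this variety.
\end{thm}

These varieties have very large dimension. If we give up control of the motive, the dimension can be made linear in $p$.

\begin{thm}\label{thm:small}
For every prime $p$ there is a smooth, projective, simply connected $k$-variety of dimension $2p+3$, with torsion-free crystalline cohomology, for which $(C^2)$ fails.
\end{thm}

\subsection{Square roots of Tate classes}

Here is the mechanism. On a Fermat surface $S$ of degree $p^s+1$ we find a class $x\in H^2_{\crys}(S/W)$ which is sent to $-x$ by a power of the divided Frobenius. Modulo a large power $e$ of $p$, it defines a Brauer class, and $x\otimes x$ is congruent to a Tate class. Let $D$ be the sum of the copies of $x$ on $S^m$, so that $D^2$ is congruent to a Tate class $C$.

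A Severi--Brauer scheme over $S^m$ attached to $D$ carries a divisor class $\lambda\equiv D \pmod e$ of degree $e$ on the fibres. Then
\[
\alpha=\frac{\lambda^2-C}{2e}
\]
is an integral Tate class, of degree $e/2$ on the fibres. On the other hand, the symmetry $D\mapsto -D$ severely restricts Tate classes of higher codimension (Lemma~\ref{lem:key}). This forces the Brauer class to have large index, and then every codimension two cycle has fibre degree divisible by $(e/p)^2$. The same restriction shows that $\P^1(\alpha)$ is not the reduction of a Tate class, an obstruction which survives passage to hypersurface sections.

\subsection{Relations to \cite{Hot} and \cite{Ben}}

Hotchkiss \cite{Hot} disproved the integral Hodge conjecture on certain complex Severi--Brauer varieties. He constructs Hodge classes whose algebraicity would force the index to be small, and bounds the index from below by a method of Gabber for very general varieties. We use the same overall strategy. Since there are no very general varieties over $k$, our lower bound is instead a crystalline relative of Kresch's obstruction \cite{Kre}. The passage from the index to degrees of codimension two cycles rests on Quillen's computation of $K$-theory, as in Karpenko's work \cite{Kar}. The gap between these cycles and \'etale motivic classes was studied by Kahn \cite{Kah}. Our Brauer classes are of the unipotent kind found by Artin on supersingular K3 surfaces \cite{Art}, and $x/e$ plays the role of a $B$-field in the sense of Bragg--Lieblich \cite{BrL}.

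The obstruction used for Theorem~\ref{thm:small} is that reduced powers preserve algebraic classes. Away from the characteristic it was exploited by Benoist \cite{Ben}. At the characteristic it requires the operations of Primozic \cite{Pri} on Chow groups, together with their extension to syntomic cohomology in \cite{AE}.

\subsection{A comment on what is left open}

The problem that motivated \cite{AE} was the Hopkins--Morel isomorphism at the characteristic. It has since been solved by Bachmann and Hopkins \cite{BH}. Our results are narrower in scope, and concern only the integral Tate conjecture. Even there we fall short in two respects. First, \cite{AE} also asks for counterexamples of dimension less than $2p+1$, and we do not provide them. Second, we were unable to prove an unconditional $p$-adic counterpart of Schoen's theorem on one-cycles \cite{Sch}, even for abelian varieties.

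\subsection{Notation}

Varieties are smooth, projective and connected over $k$ unless stated otherwise. We write $\sigma$ for the Frobenius of $W$, and $H^i(Z)$ for $H^i_{\crys}(Z/W)$, with Frobenius $\varphi$. We set
\[
\Phi=p^{-j}\varphi\qquad\text{on } H^{2j}(Z)[1/p].
\]
This is a $\sigma$-semilinear automorphism of the even rational cohomology ring. It commutes with pullbacks and fixes the classes of cycles.

\section{Preliminaries}

\subsection{Even varieties}

Let $\Nc^\bullet$ be the Nygaard filtration of $\Nc^0=R\Gamma_{\crys}(Z/W)$, with divided Frobenius maps $\varphi_i\colon\Nc^i\to\Nc^0$. We use the following facts from \cite[\S 8]{BMS}. The complex $R\Gamma_{\syn}(Z;\Zb_p(n))$ is the fibre of $\varphi_n-\mathrm{can}\colon\Nc^n\to\Nc^0$. There are cofibre sequences
\begin{gather}
\Nc^{i+1}\to\Nc^i\to R\Gamma(Z;\tau^{\le i}\Omega^\bullet),\label{eq:conj}\\
\Nc^{i-1}\xrightarrow{p}\Nc^i\to R\Gamma(Z;\Omega^{\ge i}),\label{eq:hodge}
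\end{gather}
whose last maps lift $\varphi_i$ and $\mathrm{can}$ modulo $p$, respectively. We also identify $H^2_{\syn}(Z;\Zb/p^b(1))$ with $H^2_{\fppf}(Z;\mu_{p^b})$, in such a way that the Kummer class of a line bundle maps to its crystalline first Chern class modulo $p^b$ \cite[\S 7]{BL}.

\begin{defn}
A variety $Z$ is \emph{even} if $H^j(Z;\Omega^i)=0$ whenever $i+j$ is odd.
\end{defn}

Products of even varieties are even. The next lemma is an easy case of Mazur's theorem on Frobenius and the Hodge filtration \cite[\S 8]{BO}.

\begin{lem}\label{lem:even}
Let $Z$ be a variety.
\begin{enumerate}
\item If $H^j(Z;\Omega^i)=0$ for $i+j=2n-1$, then $H^{2n}_{\syn}(Z;\Zb_p(n))\to H^{2n}(Z)$ is injective.
\end{enumerate}
If $Z$ is even, then moreover:
\begin{enumerate}\setcounter{enumi}{1}
\item $H^*(Z)$ is torsion-free and lies in even degrees, $H^*(Z)/p=H^*_{\dR}(Z)$, and the Hodge--de Rham spectral sequence degenerates;
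\item $H^*(\Nc^i)$ maps isomorphically onto $\{y\in H^*(Z):\varphi y\in p^iH^*(Z)\}$, and its image in $H^*_{\dR}(Z)$ is the $i$th step of the Hodge filtration;
\item $\Tate^n(Z)=\{y\in H^{2n}(Z):\Phi y=y\}$;
\item if $y\in H^2(Z)$ and $\Phi y-y\in p^bH^2(Z)$, then $y$ modulo $p^b$ is the image of a class in $H^2_{\fppf}(Z;\mu_{p^b})$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), we have $H^{2n-1}_{\dR}(Z)=0$, hence $H^{2n-1}(Z)=0$. So syntomic cohomology injects into $H^{2n}(\Nc^n)$. By the Cartier isomorphism the last term of \eqref{eq:conj} has no cohomology in degree $2n-1$. Thus each map $H^{2n}(\Nc^{i+1})\to H^{2n}(\Nc^i)$ is injective.

Now let $Z$ be even. Part (2) follows from parity and universal coefficients. The last terms of \eqref{eq:conj} and \eqref{eq:hodge} have cohomology only in even degrees, and it injects into $H^*_{\dR}(Z)$. By \eqref{eq:hodge} and induction, each $\Nc^i$ has cohomology only in even degrees. Both sequences therefore give short exact sequences in cohomology. The first says that $H^*(\Nc^{i+1})$ is the kernel of $\varphi_i$ modulo $p$ on $H^*(\Nc^i)$, and the second identifies the image in de Rham cohomology. This proves (3). Parts (4) and (5) follow from (3) and the description of syntomic cohomology as a fibre.
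\end{proof}

\subsection{Severi--Brauer schemes}

\begin{lem}\label{lem:SB}
Let $Y$ be even, let $e$ be a power of $p$, and let $\xi\in H^2_{\fppf}(Y;\mu_e)$. Choose $D\in H^2(Y)$ lifting the image of $\xi$ in $H^2(Y)/e$. There are Severi--Brauer schemes $X\to Y$, of arbitrarily large relative dimension $N-1$ and with Brauer class $\pm[\xi]$, with the following properties.
\begin{enumerate}
\item $X$ and $X\times_YX$ are even.
\item There is a line bundle on $X$ whose class is $\lambda=eh+D$, where $h\in H^2(X)$ restricts to the hyperplane class on each closed fibre.
\item The classes $h^i$ with $0\le i<N$ form a basis of $H^*(X)$ over $H^*(Y)$. If $h_1,h_2$ are the two pullbacks of $h$, then the $h_1^ih_2^j$ with $0\le i,j<N$ form a basis of $H^*(X\times_YX)$ over $H^*(Y)$.
\item $h_1-h_2$ is the class of a line bundle.
\end{enumerate}
\end{lem}

\begin{proof}
By Gabber's theorem \cite[\S 4.2]{CTSk}, the $\mu_e$-gerbe of $\xi$ carries vector bundles of weights $1$ and $-1$, of arbitrarily large rank. The projectivization of such a bundle descends to a Severi--Brauer scheme $X\to Y$, and $\Oc(e)$ descends to a line bundle $L$ on $X$. For the appropriate sign of the weight, $\Oc(1)$ identifies the pullback of the gerbe with the gerbe of $e$th roots of $L$. So the Kummer class of $L$ is the pullback of $\xi$.

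For a Severi--Brauer scheme $\pi\colon X\to Y$ one has $R\pi_*\Omega^j_{X/Y}\simeq\Oc_Y[-j]$ for $0\le j<N$. Filtering $\Omega^i_X$ by the sheaves $\pi^*\Omega_Y^{i-j}\otimes\Omega^j_{X/Y}$ shows that $X$ is even. The same argument applies to $X\times_YX\to X$.

The class $\lambda=c_1(L)$ is congruent to $D$ modulo $e$, so we can put $h=(\lambda-D)/e$. This gives (2). The reductions of the $h^i$ are bases of the relative de Rham cohomology sheaves. The Leray spectral sequence then proves (3) modulo $p$, which suffices since all modules are free over $W$. Finally, the two pullbacks of $L$ have the same Kummer class. Their ratio is therefore an $e$th power, which gives (4).
\end{proof}

The degree of a subvariety of a Severi--Brauer variety over a field will mean its degree in projective space over an algebraic closure.

\begin{lem}\label{lem:quillen}
Let $A$ be a central simple algebra of degree $N\geq3$ over a field, with Severi--Brauer variety $P$.
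\begin{enumerate}
\item If $\ind(A)<N$, then $P$ has a subvariety of codimension $\ind(A)$ and degree one.
\item Let $f$ and $M$ be positive integers such that $M$ divides $\ind(A^{\otimes j})$ whenever $f\nmid j$. Then the degree $\delta$ of any, possibly singular, codimension two subvariety of $P$ satisfies $2\delta\in M\Zb+2f^2\Zb$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $A=M_l(A_0)$ with $A_0$ a division algebra and $l\ge2$. The Severi--Brauer variety of $M_{l-1}(A_0)$ is a twisted linear subvariety of the required codimension.

For (2), let $t=[\Oc(-1)]$. By \cite[\S 8, Theorem 4.1]{Qui}, the image of $K_0(P)$ in $K_0(\Pb^{N-1})=\Zb[t]/(1-t)^N$ is spanned by the classes $\ind(A^{\otimes j})\,t^j$ with $0\le j<N$. Write the class of the structure sheaf of the subvariety as $g(t)=\sum r_jt^j$. Since $g(t)\equiv\delta(1-t)^2$ modulo $(1-t)^3$, we have
\[
\sum_j r_j\,j(j-f)=g''(1)+(1-f)g'(1)=2\delta .
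\]
If $f\nmid j$ then $M$ divides $r_j$. If $f\mid j$ then $2f^2$ divides $j(j-f)$.
\end{proof}

\section{Tate classes on Severi--Brauer schemes}

For the rest of the paper we fix an integer $b\ge4$ and put
\[
s=3b,\qquad d=p^s+1,\qquad \gamma=\Phi^{2s}.
\]
Let $S\subset\Pb^3_k$ be the Fermat surface of degree $d$.

\subsection{A square root on the Fermat surface}

\begin{prop}\label{prop:root}
The surface $S$ is even and $\gamma$ preserves $H^*(S)$. There are a class $x\in H^2(S)$, not divisible by $p$, and a class $c\in\Tate^2(S\times S)$ such that
\[
\gamma x=-x,\qquad \Phi x-x\in p^bH^2(S),\qquad x\otimes x-c\in p^bH^4(S\times S).
\]
\end{prop}

\begin{proof}
We proceed in three steps.

\smallskip\noindent(Step 1) \emph{The Frobenius on eigenlines.} The group $\mu_d(k)^4$ has order prime to $p$, and acts on $S$ and on its obvious lift to $W$. Hodge cohomology of smooth hypersurfaces is locally free and commutes with base change \cite[Expos\'e XI]{SGA7}. Hence $S$ is even, and the characters in its Hodge cohomology are those found in characteristic zero \cite[\S 7]{Del}. Explicitly,
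\[
H^2(S)=W\eta\oplus\bigoplus_aH_a .
\]
Here $\eta$ is the hyperplane class, $a$ runs over the elements of $(\Zb/d\smallsetminus\{0\})^4$ with sum zero, and each eigenspace $H_a$ has rank one. Represent the entries of $a$ by integers $0<a_j<d$ and put
\[
w(a)=2-\tfrac1d(a_0+a_1+a_2+a_3)\in\{-1,0,1\}.
\]
Then $H_a/p$ lies in the $i$th step of the Hodge filtration if and only if $i\le 1+w(a)$.

Since $\varphi$ is $\sigma$-semilinear and commutes with the group, it maps $H_a$ into $H_{pa}$. Lemma~\ref{lem:even}(3) now gives
\begin{equation}\label{eq:shift}
\Phi H_a=p^{w(a)}H_{pa}.
\end{equation}
We have $p^sa=-a$ and $w(-a)=-w(a)$. Therefore $\gamma H_a=H_a$ for all $a$, and $\gamma$ preserves $H^*(S)$.

\smallskip\noindent(Step 2) \emph{A long orbit.} Take $a=(1,1,1,-3)$ and put $w_i=w(p^ia)$ for $i\in\Zb$. If $0\le i\le s-2$, then $3p^i<d$, so $w_i=1$. Since $3p^{s-1}<3d/2$, we have $w_{s-1}\ge0$. Also $w_{i-s}=-w_i$.

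As $k$ is algebraically closed, the semilinear automorphism $-\gamma$ of $H_a$ fixes a generator $y_0$. Put $y_i=\Phi^iy_0$ for $i\in\Zb$, so that $y_{i+2s}=-y_i$. By \eqref{eq:shift}, for $1\le i\le s$ the $p$-adic valuations of $y_i$ and $y_{-i}$ in the lattice $H^2(S)$ are
\[
w_0+\dots+w_{i-1}\qquad\text{and}\qquad w_{s-1}+\dots+w_{s-i},
\]
respectively. Both are at least $i-1$. So all the $y_i$ lie in $H^2(S)$, and
\begin{equation}\label{eq:decay}
y_i\in p^bH^2(S)\qquad\text{for } b<|i|\le s.
\end{equation}

\smallskip\noindent(Step 3) \emph{The classes.} Define
\[
x=\sum_{i=-s}^{s-1}y_i,\qquad c=\sum_{i=-s}^{s-1}\ \sum_{j=i-2b}^{i+2b}y_i\otimes y_j .
\]
The order of $p$ modulo $d$ is $2s$, so the terms of $x$ lie in distinct eigenspaces. Hence $x$ is not divisible by $p$. Clearly $\gamma x=-x$, and $\Phi x-x=y_s-y_{-s}$ is divisible by $p^b$ by \eqref{eq:decay}.

The inner sum defining $c$ depends only on $i$ modulo $2s$, because the two signs cancel. Thus $\Phi c=c$, and $c$ is a Tate class by Lemma~\ref{lem:even}(4). Modulo $p^b$, only the terms of $c$ with $|i|\le b$ survive. These have $|j|\le3b=s$, so only those with $|j|\le b$ survive. Every pair with $|i|,|j|\le b$ occurs exactly once. Hence
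\[
c\equiv\sum_{|i|,|j|\le b}y_i\otimes y_j\equiv x\otimes x\pmod{p^b}.\qedhere
\]
\end{proof}

\subsection{Construction of the varieties}

\begin{cons}\label{cons:X}
Let $m=p^{2b}-1$ and $Y=S^m$. Put
\[
D=\sum_{i=1}^m\pr_i^*x\in H^2(Y),\qquad C=\sum_{i,j=1}^m(\pr_i,\pr_j)^*c\in\Tate^2(Y).
\]
By Proposition~\ref{prop:root} and the K\"unneth formula, $\gamma$ preserves $H^*(Y)$, and
\begin{equation}\label{eq:DC}
\gamma D=-D,\qquad D^2\equiv C\pmod{p^b}.
\end{equation}
By Lemma~\ref{lem:even}(5), $D$ modulo $p^b$ comes from a class $\xi\in H^2_{\fppf}(Y;\mu_{p^b})$.

Let $e$ be a power of $p$ with $2<e\le p^b$. Applying Lemma~\ref{lem:SB} to the reduction of $\xi$ modulo $e$, with $N>m$, gives a Severi--Brauer scheme $X_e\to Y$ and classes $\lambda=eh+D$. Let $A_e$ be the central simple algebra over $k(Y)$ of its generic fibre. Its Brauer class is $\pm(p^b/e)[\xi]$.
\end{cons}

For $n\le m$, a class $Q\in H^{2n}(X_e)$ has a unique expansion
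\[
Q=Q_0h^n+Q_1h^{n-1}+\dots+Q_n,\qquad Q_j\in H^{2j}(Y).
\]
We call $Q_0\in W$ the \emph{degree} of $Q$. Restriction to a general closed fibre shows that the degree of the class of a subvariety is the degree of its generic fibre over $Y$.

The following lemma is the source of all our obstructions.

\begin{lem}[Changing the sign]\label{lem:key}
Let $Q\in\Tate^n(X_e)$ with $1\le n\le m$.
\begin{enumerate}
\item The degree $Q_0$ is divisible by $p$.
\item If $n\ge3$ and $p^3\mid e$, then $Q_1\not\equiv D\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\varpi=-e/2$. It lies in $pW$ because $e>2$.

We first construct a $W$-linear map $\varepsilon\colon H^*(Y)\to W$ with $\varepsilon(1)=1$ such that
\begin{align}
\varepsilon\big(H^{2j}(Y)\big)&\subset\frac{\varpi^j}{j!}W&&\text{for all } j,\label{eq:e1}\\
\varepsilon(Dy)&=\varpi\,\varepsilon(y)&&\text{for } y\in H^{2j}(Y),\ j<m.\label{eq:e2}
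\end{align}
Choose a linear form $\rho\colon H^2(S)\to W$ with $\rho(x)=1$. There is a map of $W$-algebras $H^*(S)\to W[t]/(t^2)$ which sends $y\in H^2(S)$ to $\rho(y)t$ and kills $H^4(S)$. Its $m$th tensor power is a graded ring map
\[
H^*(Y)\to W[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2),\qquad D\mapsto t_1+\dots+t_m .
\]
Let $\varepsilon$ be its composite with the linear form sending every squarefree monomial of degree $j$ to
\[
\frac{\varpi^j}{m(m-1)\cdots(m-j+1)}=\frac{\varpi^j}{j!}\binom mj^{-1}.
\]
Since $m+1$ is a power of $p$, the binomial coefficient is congruent to $\pm1$ modulo $p$. This gives \eqref{eq:e1}. The product of $t_1+\dots+t_m$ with a squarefree monomial of degree $j$ is a sum of $m-j$ squarefree monomials. This gives \eqref{eq:e2}.

Next, write $Q=\sum_{i\le n} a_i\lambda^i$ with $a_i\in H^{2n-2i}(Y)[1/p]$. This expansion is unique, and $\Phi$ fixes $Q$ and $\lambda$. Hence $\Phi$, and so $\gamma$, fixes every $a_i$. With $T$ an indeterminate, consider the polynomial
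\[
Q(T)=\sum_jQ_jT^{n-j}=\sum_ia_i(eT+D)^i\in H^*(Y)[T].
\]
Applying $\gamma$ to its coefficients and using \eqref{eq:DC}, we find that
\[
\sum_j\gamma(Q_j)T^{n-j}=\sum_ia_i(eT-D)^i=Q(T+D/\varpi)
\]
also lies in $H^*(Y)[T]$. Let $q_j=\varepsilon(Q_j)$ and $q(T)=\sum q_jT^{n-j}$, so that $q_0=Q_0$. As $n\le m$, property \eqref{eq:e2} shows that $\varepsilon$ sends $Q(T+D/\varpi)$ to $q(T+1)$. We conclude from \eqref{eq:e1} that
\begin{equation}\label{eq:both}
\text{the coefficients of $T^{n-j}$ in $q(T)$ and in $q(T+1)$ lie in } \frac{\varpi^j}{j!}W.
\end{equation}

For $j\ge1$ we have $v_p(j!)\le j-1$, so $\varpi^j/j!\in pW$. Thus \eqref{eq:both} gives $q(T)\equiv q_0T^n$ and $q(1)\equiv0$ modulo $p$. This proves (1).

In (2) we have $\varpi\in p^2W$, so $\varpi^j/j!\in p\varpi W$ for $j\ge2$. Modulo $p\varpi$ we get $q(T)\equiv q_0T^n+q_1T^{n-1}$. Since $n\ge3$, we also get $q(1)\equiv q'(1)\equiv0$. Therefore
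\[
q_1\equiv nq(1)-q'(1)\equiv0\pmod{p\varpi}.
\]
If $Q_1$ were congruent to $D$ modulo $p$, then \eqref{eq:e1} and \eqref{eq:e2} would give $q_1\equiv\varpi$ modulo $p\varpi$, a contradiction.
\end{proof}

\begin{cor}\label{cor:index}
For every power $e$ of $p$ with $2<e\le p^b$, the index of $A_e$ is divisible by $p^{2b}$.
\end{cor}

\begin{proof}
The index is a power of $p$. If it were at most $m$, Lemma~\ref{lem:quillen}(1) would give a subvariety of the generic fibre of degree one and codimension between $1$ and $m$. The class of its closure would contradict Lemma~\ref{lem:key}(1).
\end{proof}

\subsection{Construction of the Tate class}

From now on we take $e=p^{b-1}$ and write $X=X_e$. By \eqref{eq:DC}, the class
\begin{equation}\label{eq:alpha}
\alpha=\frac{\lambda^2-C}{2e}=\frac e2\,h^2+Dh+\frac{D^2-C}{2e}
\end{equation}
lies in $H^4(X)$. It is fixed by $\Phi$, so it is a Tate class by Lemma~\ref{lem:even}(4). By Lemma~\ref{lem:even}(1) it has a unique syntomic lift, which we also call $\alpha$.

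\begin{prop}\label{prop:motive}
The variety $X$ is unirational and simply connected. Its Chow motive with $\Zb[1/p]$-coefficients is a direct sum of Tate motives.
\end{prop}

\begin{proof}
A smooth surface in $\Pb^3$ is simply connected, hence so are $Y$ and $X$.

We recall Shioda's parametrization of $S$ \cite{Shi}. Put $q=p^s$. All nondegenerate Hermitian forms of rank four over $\Fb_{q^2}$ are equivalent, so $S$ has an affine chart $u^qv+uv^q=z^q+z$. Adjoin $r=(z/v)^{1/q}$ to the function field and put $t=(u-r)/v$. The equation becomes $v(t^q+t)=r^{q^2}-r$. Thus $k(S)(r)=k(t,r)$. After resolving indeterminacy, we get a morphism $S'\to S$ of $p$-power degree from a smooth projective rational surface.

The absolute Frobenius acts on Brauer groups as multiplication by $p$. As $Y$ is defined over $\Fb_p$, it has a $k$-linear Frobenius endomorphism, which differs from the absolute one by an automorphism of schemes. Its $b$th iterate kills the class of $X$ in $\Br(Y)$. Composing this iterate with $(S')^m\to Y$ and pulling back $X$, we obtain a projective bundle $X'$ over $(S')^m$ and a generically finite morphism $X'\to X$ of $p$-power degree.

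So $X$ is unirational, and after inverting $p$ its motive is a summand of that of $X'$. The latter is a finite sum of Tate motives. Since $\Zb[1/p]$ is a principal ideal domain, so is every summand.
\end{proof}

\begin{rem}[Galois invariance]\label{rem:galois}
Let $Z$ be an even variety whose rational motive is a sum of Tate motives. Then $H^{2n}(Z)[1/p]$ has a basis of cycle classes, and $\Tate^n(Z)$ is a lattice in their $\Qb_p$-span. Hence $\Def^n(Z)$ is finite. The group $H^{2n}_{\syn}(Z;\Zb_p(n))\cong\Tate^n(Z)$ is torsion-free. It is therefore fixed by the Galois group of any finite field over which $Z$ and these cycles are defined. So for such $Z$, condition $(C^n)$ says exactly that $\Def^n(Z)=0$.
\end{rem}

\section{Applications}

\subsection{Defects of arbitrary size}

\begin{prop}\label{prop:order}
The order of $\alpha$ in $\Def^2(X)$ is at least $p^{b-3}$.
\end{prop}

\begin{proof}
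Let $j$ be an integer with $i=v_p(j)<b-2$. Then $A_e^{\otimes j}$ and $A_{e/p^i}$ generate the same subgroup of $\Br(k(Y))$, so they have the same index. Since $e/p^i\ge p^2>2$, Corollary~\ref{cor:index} shows that this index is divisible by $p^{2b}$.

Apply Lemma~\ref{lem:quillen}(2) with $f=p^{b-2}$ and $M=p^{2b}$. It shows that every algebraic class in $H^4(X)$ has degree in $p^{2b-4}\Zb_p$. By \eqref{eq:alpha}, the degree of $p^t\alpha$ is $p^{t+b-1}/2$. So $p^t\alpha$ can be algebraic only if $t\ge b-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $b$ such that $p^{b-3}$ kills $\Gamma$. The variety $X$ is even and has the properties in (1), by Proposition~\ref{prop:motive}. These properties pass to products and to Galois conjugates.

For any varieties $Z_1,\dots,Z_l$, pullback gives a map
\[
\bigoplus_i\Def^2(Z_i)\to\Def^2(Z_1\times\dots\times Z_l).
\]
It is injective, since restriction to the slices through a $k$-point is a retraction. By Proposition~\ref{prop:order}, the group $\Gamma$ therefore embeds in $\Def^2(X^l)$ for large $l$.

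Choose a model of $X^l$ over a finite field and take its Weil restriction to $\Fb_p$. Over $k$ this is a product of conjugates of $X^l$, so it is even, satisfies (1), and has $\Gamma$ in its defect. The remaining assertions follow from Lemma~\ref{lem:even}(2) and Remark~\ref{rem:galois}.
\end{proof}

\begin{cor}
If $\Gamma\ne0$, then for the variety $X$ of Theorem~\ref{thm:main} the map $\CH^2(X)/p\to H^4_{\syn}(X;\Fb_p(2))$ is not injective.
\end{cor}

\begin{proof}
Choose a non-algebraic Tate class $\beta$ such that $p\beta$ is the class of some $z\in\CH^2(X)\otimes\Zb_p$. The syntomic class of $z$ vanishes modulo $p$. If $z=pz'$, then $\beta$ is the class of $z'$ by torsion-freeness, a contradiction.
\end{proof}

\subsection{Steenrod operations and counterexamples of dimension $2p+3$}

The argument above uses the fibration $X\to Y$, which is lost on passing to a hypersurface. We now replace it with a cohomological obstruction. We need the following consequence of \cite[\S\S 1.4, 3.2 and 4.3]{AE}: for smooth $k$-varieties $Z$ there are additive operations
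\[
\P^1\colon\CH^2(Z)/p\to\CH^{p+1}(Z)/p,\quad
\P^1\colon H^4_{\syn}(Z;\Fb_p(2))\to H^{2p+2}_{\syn}(Z;\Fb_p(p+1)),
\]
which commute with pullbacks and with the cycle class map, and which satisfy $\P^1(uv)=u^pv+uv^p$ for divisor classes $u$ and $v$. Write $\overline\alpha$ for the reduction of the syntomic class $\alpha$.

\begin{prop}\label{prop:steenrod}
The image of $\P^1(\overline\alpha)$ in $H^{2p+2}_{\dR}(X)$ is not the reduction of a Tate class.
\end{prop}

\begin{proof}
Suppose that it is the reduction of $Q\in\Tate^{p+1}(X)$. We use subscripts $1$ and $2$ for the two pullbacks of $h$, $\lambda$ and $\alpha$ to $X\times_YX$. By Lemma~\ref{lem:SB}, $g=h_1-h_2$ is a divisor class and $\lambda_1=\lambda_2+eg$. Thus
\[
\alpha_1-\alpha_2=\frac{\lambda_1^2-\lambda_2^2}{2e}=g\lambda_2+\frac e2\,g^2 .
\]
This identity also holds in syntomic cohomology, by Lemma~\ref{lem:even}(1). Reducing modulo $p$ and applying $\P^1$, we get
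\[
\P^1(\overline\alpha_1)-\P^1(\overline\alpha_2)=g^p\lambda_2+g\lambda_2^p .
\]
In de Rham cohomology $\lambda_2=D$, so this reads
\[
Q(h_1)-Q(h_2)\equiv D(h_1^p-h_2^p)+D^p(h_1-h_2)\pmod p .
\]
We compare the coefficients of $h_1^p$ in the basis of Lemma~\ref{lem:SB}(3). This gives $Q_1\equiv D$ modulo $p$, where $Q_1$ is the coefficient of $h^p$ in $Q$. Since $3\le p+1\le m$ and $p^3\mid e$, this contradicts Lemma~\ref{lem:key}(2).
\end{proof}

\begin{rem}[Where the torsion went]
The proposition implies that the integral Bockstein of $\P^1(\overline\alpha)$ is a nonzero element of $H^{2p+3}_{\syn}(X;\Zb_p(p+1))$. This group is the cokernel of $\varphi_{p+1}-\mathrm{can}$ in degree $2p+2$, and it is invisible in crystalline cohomology. There is no $\ell$-adic counterpart: over $k$, all Bocksteins vanish as soon as $\ell$-adic cohomology is torsion-free.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
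Put $n=2p+3$. Let $Z\subset X$ be obtained by taking successive smooth hypersurface sections, each of sufficiently large degree, until the dimension is $n$. It is simply connected by the Lefschetz theorem for fundamental groups.

By Serre vanishing, Serre duality and the conormal sequences, restriction on Hodge cohomology is bijective in total degrees less than $n$ and injective in total degree $n$. Hence the cone $K$ of
\[
R\Gamma_{\crys}(X/W)\to R\Gamma_{\crys}(Z/W)
\]
is a perfect complex such that $K/p$ lies in degrees at least $n$. It follows that $H^i(K)=0$ for $i<n$ and that $H^n(K)$ is torsion-free. So restriction is an isomorphism on crystalline and de Rham cohomology in degrees less than $n$, and $H^i(Z)$ is torsion-free for $i\le n$. By Poincar\'e duality, all of $H^*(Z)$ is torsion-free.

The syntomic class $\alpha|_Z$ is fixed by an open subgroup of the Galois group, by Remark~\ref{rem:galois}. Suppose that its crystalline image is the class of some $z\in\CH^2(Z)\otimes\Zb_p$. The Hodge cohomology of $Z$ vanishes in total degree three. So by Lemma~\ref{lem:even}(1), $\alpha|_Z$ is the syntomic class of $z$. Then $\P^1(\overline\alpha)|_Z$ is the class modulo $p$ of a cycle $z'$ of codimension $p+1$, namely any lift of $\P^1(z)$.

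Since $2p+2<n$, the crystalline class of $z'$ is the restriction of a unique $Q\in H^{2p+2}(X)$. This class is fixed by $\Phi$, so it is a Tate class. Its reduction agrees with the de Rham class of $\P^1(\overline\alpha)$ on $Z$, hence on $X$. This contradicts Proposition~\ref{prop:steenrod}.
\end{proof}

\end{document}
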